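# Exact information bounds for nested case control sampling at and away from the null

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstein and Zhang studied the Cox model for a highly stratified cohort in which the first failure in each stratum is compared with $m-1$ sampled controls. They computed the information bound at the null value $\theta=0$ of the regression parameter, and showed that the maximum partial likelihood estimator (MPLE) attains it as the strata grow. We determine the bound at every $\theta$, for vector covariates, any distribution of stratum sizes, and any censoring that is independent of the covariates and failure times. We also construct one estimator that attains the bound throughout the model.

As the strata grow, the bound tends to the information in an unmatched case control study. The MPLE reaches this limit if and only if $\theta=0$. Otherwise it is inefficient in every direction, uniformly over all designs. If relative risks differ by a factor of at most $R$, its limiting efficiency is at least $2\sqrt R/(1+R)$, and equality is possible. By contrast, without censoring the MPLE is exactly efficient, for all $\theta$ and all stratum sizes, once the baseline hazard and covariate distribution may vary between strata.

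## 1. Introduction

When exposures are expensive to measure, a cohort study may collect them only on each failure and on a few controls drawn from those still at risk. This is nested case control sampling [14]. In the Cox model [7], an individual with covariate $z\in\mathbb R^d$ has hazard $e^{\theta^\top z}$ times an unspecified baseline. If $Z_{i1}$ is the covariate of the $i$th failure and $Z_{i2},\dots,Z_{im}$ are those of its controls, the MPLE $\tilde\theta_n$ maximizes
$$\prod_i\frac{e^{\vartheta^\top Z_{i1}}}{\sum_{j=1}^m e^{\vartheta^\top Z_{ij}}}$$
over $\vartheta$. Its asymptotic theory is given in [8]. With full cohort data, partial likelihood is efficient [1]. Under sampling it need not be [13].

Goldstein and Zhang [9] looked for a setting in which no improvement is possible. They considered independent strata of random size $\eta$, each followed without censoring until its first failure, with a common unknown baseline and a common unknown distribution for a scalar covariate $Z$. Their main result, [9, Theorem 2.5], gives the effective information at $\theta=0$ as
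$$\operatorname{Var}(Z)\left\{\frac{m-1}{m}+m\left(2\operatorname{Var}(1/\eta)+[E(1/\eta)]^2\right)\right\}.\tag{1}$$
It assumes $E\eta^5<\infty$, together with positivity of the covariate, boundedness of the covariate, or $\eta\ge m+4$. As $\eta\to\infty$, (1) tends to the information of the MPLE. This leaves open the bound when exposure has an effect, whether the MPLE still approaches it, and whether it can be attained for strata of finite size.

We answer these three questions, allowing also for censoring and vector covariates, and without the conditions just listed. The efficiency found in [9] turns out to hold only at the null. Away from it, large strata do not make the MPLE efficient. Heterogeneity between strata does.

The closest earlier work away from the null is that of Chen [6]. For a single cohort with bounded, time dependent covariates, he constructed a kernel estimator whose information is an integral of the matrix we call $i_L$. He proved that it improves on the MPLE unless $\theta=0$, and left its efficiency open. The matrix $i_L$ is also the information of logistic regression, which is efficient for unmatched case control data [3]. We show that $i_L$ is the limiting bound in the model of [9]. For strata of finite size the bound can be larger than Chen's expression.

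Information bounds for Cox regression with missing covariates are characterized by integral equations in [12, 13], for independent individuals with selection probabilities bounded below. Efficient estimators for a single sampled cohort appear in [5, 17]. In the present model, the members of a stratum are linked by the stopping and sampling rules, and selection probabilities can be arbitrarily small or zero. Our result on heterogeneous strata uses Lindsay's [11] approach to conditional scores in mixture models. Our estimator uses the familiar device of a growing list of moment conditions; see [4].

Section 2 gives the model and the main results. Section 3 studies the score operator, Section 4 calculates the bounds, and Section 5 constructs the efficient estimator. Two technical lemmas are proved in the Appendix.

## 2. Information bounds for sampling in the Cox model

We first recall the general lower bound and then state our results. Throughout, $Ff=\int f\,dF$, and inequalities between symmetric matrices refer to the nonnegative definite order.

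### 2.1. Information bounds in semi-parametric models

Let $X_1,\dots,X_n$ be i.i.d. with law $P$. Consider paths $P_{\varepsilon,S}$, $\varepsilon\ge0$, in the model that start at $P$ and are Hellinger differentiable there with score $S$.

**Theorem 2.1** ([15], Theorems 25.20 and 25.21, Lemma 25.23). *Suppose that the scores form a convex cone, that the components of $\psi$ lie in its closed linear span, and that the derivative of $\theta(P_{\varepsilon,S})$ at zero is $E[\psi S]$ for every path. Then the limit law of any regular estimator has $\mathcal N(0,E\psi\psi^\top)$ as a convolution factor. Moreover, for any estimator $\hat\theta_n$ and subconvex loss $\rho$,*
$$\sup_{\mathcal S}\liminf_{n\to\infty}\max_{S\in\mathcal S}E_{P_{1/\sqrt n,S}}\,\rho\big(\sqrt n\{\hat\theta_n-\theta(P_{1/\sqrt n,S})\}\big)\ge\int\rho\,d\mathcal N(0,E\psi\psi^\top),$$
*where $\mathcal S$ ranges over finite sets of scores. An estimator satisfying $\sqrt n(\hat\theta_n-\theta)=n^{-1/2}\sum_i\psi(X_i)+o_P(1)$ is regular with limit $\mathcal N(0,E\psi\psi^\top)$.*

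An estimator with this expansion is called *efficient* at $P$.

### 2.2. Main results

Fix $m\ge2$ and put $k=m-1$. The *design* of a stratum is $\mathcal D=(\eta,C_1,\dots,C_\eta)$, where $\eta\ge m$ is its size and the $C_j\in(0,\infty]$ are censoring times. The law of $\mathcal D$ is arbitrary. Given $\mathcal D$, the individuals are i.i.d., with covariate distribution $H$ on $\mathbb R^d$ and conditional survival function $\exp\{-\Lambda(t)e^{\theta^\top z}\}$. Here $\Lambda=-\log(1-G)$ for a continuous distribution function $G$ on $(0,\infty)$.

Follow-up ends at the first uncensored failure, or when fewer than $m$ individuals remain uncensored. Let $Y(t)$ be the number at risk at time $t$, with $Y=0$ after follow-up ends. Let $\Delta$ indicate that follow-up ends in a failure. In that case we record the failure time $T$ and $\mathbf Z=(Z_1,\dots,Z_m)$, where $Z_1$ belongs to the failure and the others to a simple random sample of $k$ of the remaining individuals at risk. We observe $n$ independent copies of
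$$X=(\eta,Y(\cdot),\Delta,\Delta T,\Delta\mathbf Z).$$
The model of [9] has $d=1$ and $C_j=\infty$. The labels of the sampled individuals, recorded there, are ancillary.

Our only assumptions are that $q=P(\Delta=1)>0$ and that
$$\operatorname{Var}_H(Z)\text{ is finite and nonsingular},\qquad \int e^{\vartheta^\top z}\,dH<\infty\ \text{ for }\vartheta\text{ near }\theta.\tag{2}$$

Write $w(z)=e^{\theta^\top z}$, and for $u\ge0$ set
$$L(u)=He^{-uw},\qquad V(u)=-\log L(u),\qquad dH_u=\frac{e^{-uw}}{L(u)}\,dH,\qquad \mu(u)=H_uw=V'(u).$$
Thus $H_{\Lambda(t)}$ is the covariate distribution of survivors at time $t$. Let $U=\Lambda(T)$ and $Q(du)=P(\Delta=1,U\in du)$. The design enters the bounds only through $Q$.

For $c\in\mathbb R^d$ and functions $a(u)$ and $b(z)$, put $A(u)=\int_0^ua$ and
$$\phi_u(z)=b(z)-w(z)\{u\,c^\top z+A(u)\},\qquad\bar\phi_u=\phi_u-H_u\phi_u,$$
$$J_u(c,a,b)=\mu(u)^{-1}H_u\big[w\,(c^\top z+a(u)+\bar\phi_u)^2\big]+kH_u\bar\phi_u^2 .$$
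Define the symmetric matrix $I_*$ by
$$c^\top I_*c=\inf_{a,b\ \mathrm{bounded}}\int J_u(c,a,b)\,Q(du).\tag{3}$$

We compare $I_*$ with two explicit matrices. For $F=H_u$ and $\mu=Fw$, let $F^*$ be the law under which $z_1,\dots,z_m$ are independent, $z_1$ has law $wF/\mu$, and the others have law $F$. With $w_j=w(z_j)$, set
$$s(\mathbf z)=z_1-\frac{\sum_jw_jz_j}{\sum_jw_j},\qquad \pi=\frac{w}{w+k\mu},\qquad\bar z=\frac{F(\pi z)}{F\pi},$$
$$i_P(F)=F^*[ss^\top],\qquad i_L(F)=kF[\pi(z-\bar z)(z-\bar z)^\top].$$
Let $I_P=\int i_P(H_u)\,Q(du)$ and $I_L=\int i_L(H_u)\,Q(du)$. The MPLE has asymptotic covariance $I_P^{-1}$.

**Theorem 2.2.** *The following hold for every design and every $(\theta,\Lambda,H)$ satisfying (2).*

(a) *The matrix $I_*$ is finite and $0<I_P\le I_L\le I_*$. The convolution and minimax bounds of Theorem 2.1 hold with covariance $I_*^{-1}$, even if the law of the design is known.*

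(b) *The estimator (11) below, which depends only on the data, is efficient. In particular, $\sqrt n(\hat\theta_n-\theta)\to\mathcal N(0,I_*^{-1})$.*

(c) *If $\theta=0$, then*
$$I_*=q\operatorname{Var}(Z)\left\{\frac{m-1}{m}+m\operatorname{Var}(U\mid\Delta=1)\right\}.$$

Without censoring and at $\theta=0$, the variable $U$ is exponential with rate $\eta$ given $\eta$, so (c) reduces to (1).

Next fix $(\theta,\Lambda,H)$ and vary the design. Call a sequence of designs *concentrating* if $Q/q$ converges weakly to the point mass at zero. This holds if there is no censoring and $\eta\to\infty$ in probability, since then $P(U>u)=E\,L(u)^\eta\to0$. It also holds, for any stratum sizes, if the length of follow-up tends to zero.

**Theorem 2.3.**

(a) *Along any concentrating sequence, $I_*/q\to i_L(H)$ and $I_P/q\to i_P(H)$.*

(b) *If $\theta=0$, both limits equal $\frac{m-1}{m}\operatorname{Var}(Z)$. If $\theta\ne0$, there is a $\delta=\delta(\theta,H,m)>0$ such that*
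$$I_*\ge(1+\delta)I_P\quad\text{for every design.}$$
*Hence the MPLE is efficient in the limit if and only if $\theta=0$.*

(c) *If $w(z_1)\le R\,w(z_2)$ on the support of $H$, then*
$$i_P(H)\ge\frac{2\sqrt R}{1+R}\,i_L(H).$$
*Equality holds when $m=2$, $Z\in\{0,1\}$, $P(Z=1)=1/(1+e^{\theta/2})$ and $R=e^{|\theta|}$.*

In the binary example, the limiting efficiency is $0.8$ at relative risk $4$ and $0.6$ at relative risk $9$, and it tends to zero as $|\theta|\to\infty$. For earlier comparisons of matched and pooled analyses of a binary exposure, see [2].

The gain over the MPLE comes from comparing individuals in different strata. It disappears if the strata are not known to be alike.

**Theorem 2.4.** *Suppose there is no censoring. Enlarge the model by giving each stratum a baseline $\kappa\Lambda$ and a covariate distribution $\tilde H$, where $(\kappa,\tilde H)$ is drawn independently for each stratum from an unknown law that may depend on $\eta$. At every law of the original model, the MPLE is efficient in the enlarged model.*

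We do not treat time dependent covariates, censoring that depends on the covariates, or follow-up past the first failure. In particular, Chen's question for a single cohort is not settled here. The estimator (11) establishes that the bound is exact, and we make no claim about its performance in small samples.

## 3. The score operator: properties

Given no earlier failure, the covariates of those at risk at time $t$ are i.i.d. with law $H_{\Lambda(t)}$. Let $N$ place a unit mass at $(T,\mathbf Z)$ when $\Delta=1$. Its compensator is $Y\Gamma$, where
$$\Gamma(dt,d\mathbf z)=w(z_1)\prod_{j=1}^mH_{\Lambda(t)}(dz_j)\,d\Lambda(t).$$
Given the design, the likelihood is
$$\exp\Big\{-\int Y(t)\,dV(\Lambda(t))\Big\}\,\{Y(T)\Gamma(dT,d\mathbf Z)\}^\Delta.\tag{4}$$
Likelihood ratios therefore depend only on $X$, and adjoining $\mathcal D$ to $X$ does not affect them.

We identify functions of $t$ with functions of $u=\Lambda(t)$, up to $d\Lambda$-null sets. Put $y=EY$, $u^*=\sup\{u:y(u)>0\}$ and $M=N-Y\Gamma$. Then $Q(du)=y\mu\,du$, and $y(u)\le\sup_l\,lL(u)^l<\infty$ for $u>0$. A stratum under observation has at least $m$ members at risk, all of whom must avoid failure for observation to continue. Hence
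$$y(u)/L(u)^m\ \text{ is nonincreasing.}\tag{5}$$
Note also that $\mu$ is nonincreasing, since $\mu'(u)=-\operatorname{Var}_{H_u}(w)$ for $u>0$.

The martingale isometry gives $E(\int g\,dM)^2=\|g\|^2$, where $\|\cdot\|$ is the norm of $L^2(y\Gamma)$. Let $\mathbb A$ be the closed subspace of additive functions
$$g=g_1(u,z_1)+\sum_{j=2}^mg_0(u,z_j),\qquad H_ug_0=0 .$$
On this subspace,
$$\|g\|^2=\int y\,\{H_u(wg_1^2)+k\mu H_ug_0^2\}\,du .$$
The score operator is
$$g[c,a,b]=c^\top z_1+a(u)+\sum_{j=1}^m\bar\phi_u(z_j),\qquad\text{so that}\quad\|g[c,a,b]\|^2=\int J_u(c,a,b)\,Q(du).$$

### 3.1. Differentiability

The first lemma makes moment conditions on $\eta$ unnecessary. Set
$$\mathcal E(u)=\mu(u)^{-1}H_u\big[(w+\mu(u))(1+|z|^2)(1+u^2w^2)\big].$$

**Lemma 3.1.** *For bounded $a$ and $b$, both $J_u(c,a,b)$ and $H_u^*\sum_j|z_j|^2$ are at most $C\mathcal E(u)$. For every $r>0$, the function $\mathcal E$ is bounded on $[0,r]$ and*
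$$\int_r^\infty\mathcal E\,dQ\le C_r\,Q(r/2,\infty).$$
*In particular, $\int\mathcal E\,dQ\le Cq$. The constants do not depend on the design.*

**Proof.** The first assertion follows from $\phi_u^2\le C(1+|z|^2)(1+u^2w^2)$ and Jensen's inequality. Local boundedness follows from (2), because $(1+u^2w^2)e^{-uw}$ is bounded.

Let $Q_0(du)=m\mu L^m\,du$, which is a probability measure. We have
$$\int_0^\infty w(1+u^2w^2)e^{-uw}\,du=3,\qquad\int_0^\infty\mu L^{m-1}\,du=1/k,$$
and so $\int\mathcal E\,dQ_0\le C\,H(1+|z|^2)$. By (5), the density $dQ/dQ_0$ is nonincreasing. On $(r,\infty)$ it is therefore at most $Q(r/2,r]/Q_0(r/2,r]$. $\square$

**Lemma 3.2.** *For bounded $a$ and $b$ with $Hb=0$, the path*
$$\theta_\varepsilon=\theta+\varepsilon c,\qquad d\Lambda_\varepsilon=(1+\varepsilon a(\Lambda))\,d\Lambda,\qquad dH^{(\varepsilon)}=(1+\varepsilon b)\,dH$$
*is Hellinger differentiable, with score $\int g[c,a,b]\,dM$.*

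**Proof.** The derivative of $\log d\Gamma_\varepsilon/d\Gamma$ at zero is $g[c,a,b]$. The derivative of the marginal cumulative hazard at time $t$ is $-H_u\phi_u$, with $u=\Lambda(t)$. This vanishes at $u=0$, and its derivative in $u$ is $H_u[w(c^\top z+a+\bar\phi_u)]$. So the pointwise derivative of the logarithm of (4) is $\int g[c,a,b]\,dM$.

Condition on $\mathcal D$. The complete data on one individual have a root density that is continuously differentiable in $\varepsilon$, with Fisher information
$$E_\varepsilon\Big(\frac b{1+\varepsilon b}\Big)^2+E_\varepsilon\Big(c^\top Z+\frac a{1+\varepsilon a}\Big)^2 .$$
This is continuous in $\varepsilon$, so the complete data model is Hellinger differentiable [15, Lemma 7.6]. That property is preserved under finite products and under passage to a randomized statistic [10]. The lemma thus holds conditionally on $\mathcal D$.

Now apply Lemma 3.1 to the fixed design $\mathcal D$ at the parameter indexed by $\varepsilon$. Its constants require only an upper bound on $H[(1+w)(1+|z|^2)]$ and positive lower bounds on $\mu(1)$, $L(1)$ and $Q_0(1/2,1]$. These bounds hold uniformly for small $\varepsilon$. Hence the conditional Fisher information is bounded uniformly in $\mathcal D$ and small $\varepsilon$, and the conditional squared Hellinger distance from $\varepsilon=0$ is at most $C\varepsilon^2$. Dominated convergence over $\mathcal D$ completes the proof. $\square$

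### 3.2. The nuisance space

Let $\mathbb K\subset\mathbb A$ be the closure of $\{g[0,a,b]:a,b\text{ bounded}\}$. The restriction $Hb=0$ is immaterial, since adding a constant to $b$ does not change $g[0,a,b]$. Define the vector $\ell$ by letting $c^\top\ell$ be the projection of $g[c,0,0]$ onto $\mathbb A\ominus\mathbb K$. Then (3) says that $I_*=\langle\ell,\ell^\top\rangle$.

The next lemma, proved in Section A.1, shows that unbounded perturbations add nothing to $\mathbb K$.

**Lemma 3.3.** *Let $g\in\mathbb A$. Suppose that, almost everywhere on $(0,u^*)\times\mathbb R^d$,*
$$g_1=g_0+a(u),\qquad g_0=b(z)-A(u)w(z)-\zeta(u),$$
*where $b$ and $\zeta$ are measurable and $A$ is locally absolutely continuous on $(0,u^*)$ with $A'=a$. Then $g\in\mathbb K$.*

## 4. Lower bound calculations

We begin with the minimization in (3) at a single value of $u$.

**Lemma 4.1.** *Let $F=H_u$, $\mu=Fw$ and $x=c^\top z$. The minimum of*
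$$\mu^{-1}F[w(x+a+\phi)^2]+kF\phi^2\tag{6}$$
*over constants $a$ and functions $\phi$ with $F\phi=0$ is $c^\top i_L(F)c$. Moreover, $0<i_P(F)\le i_L(F)$, and $i_L(F)-i_P(F)$ is positive definite if $\theta\ne0$.*

The comparison of $i_L$ with $i_P$ is due to Chen [6]. We need it to be strict in every direction, so we include a proof.

**Proof.** Completing the square turns (6) into
$$kF[\pi(x+a)^2]+\mu^{-1}F\big[(w+k\mu)\{\phi+\pi(x+a)\}^2\big].$$
Put $\tilde x=c^\top(z-\bar z)$. The minimum is attained at $a=-c^\top\bar z$ and $\phi=-\pi\tilde x$, and this $\phi$ has mean zero.

Expression (6) equals $F^*g^2$ for $g=x_1+a+\sum_j\phi(z_j)$. Given the unordered covariates, the failure has covariate $z_j$ with probability proportional to $w_j$. Hence $s$ is orthogonal to all symmetric functions. As $g-c^\top s$ is symmetric,
$$c^\top\{i_L(F)-i_P(F)\}c=F^*\bigg(\frac{\sum_jw_j\tilde x_j}{\sum_jw_j}-\sum_j\pi_j\tilde x_j\bigg)^2 .$$

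Suppose that this vanishes, with $c\ne0$ and $\theta\ne0$. By continuity, the expression in parentheses vanishes whenever all the $z_j$ lie in the support of $H$. Taking the $z_j$ equal shows that $\tilde x(z)\{w(z)-\mu\}=0$ on the support. By (2), neither $\tilde x$ nor $w$ is constant there. So there are support points $z$ and $z'$ with
$$\tilde x(z)\ne0,\quad w(z)=\mu,\qquad \tilde x(z')=0,\quad w(z')\ne\mu.$$
Taking $z_1=z$ and $z_2=\dots=z_m=z'$ gives $\mu/\{\mu+kw(z')\}=1/m$, which is a contradiction.

Finally, $c^\top s=0$ almost surely would force $x$ to be constant. Hence $i_P(F)>0$. $\square$

The log partial likelihood is a sum of i.i.d. concave functions. Their Hessians are bounded, uniformly in $\vartheta$, by $\Delta\sum_j|Z_j|^2$, which is integrable by Lemma 3.1. At $\theta$, the score has mean zero and covariance $I_P$, and the expected Hessian is $-I_P$. The usual expansion for concave maximization gives
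$$\sqrt n(\tilde\theta_n-\theta)=I_P^{-1}n^{-1/2}\sum_i\Delta_is(\mathbf Z_i)+o_P(1).\tag{7}$$

**Proof of Theorem 2.2(a) and (c).** Lemmas 3.1 and 4.1 give finiteness and the inequalities. By Lemma 3.2, Theorem 2.1 applies with $\psi=I_*^{-1}\int\ell\,dM$. The paths used there leave the law of the design fixed. This proves (a).

If $\theta=0$, then $w=\mu=1$ and $H_u=H$. The best choice of $a$ is the constant $-c^\top EZ$. With $\tilde x=c^\top(z-EZ)$ and $Hb=0$, we obtain
$$J_u=H\{(1-u)\tilde x+b\}^2+kH(b-u\tilde x)^2=\frac km H\tilde x^2+mH\{b-(u-1/m)\tilde x\}^2 .$$
The integral against $Q$ is minimized over $L^2(H)$ by $b=\{E(U\mid\Delta=1)-1/m\}\tilde x$. Bounded functions are dense in $L^2(H)$, so (c) follows. $\square$

**Proof of Theorem 2.3.** (a) By dominated convergence, $i_P(H_u)$ and $i_L(H_u)$ are continuous on $[0,\infty)$. Likewise $J_u(c,a,b)\to J_0(c,a,b)$ as $u\downarrow0$, for constant $a$ and bounded $b$. All three are bounded by multiples of $\mathcal E(u)$. Along a concentrating sequence, Lemma 3.1 gives $q^{-1}\int_r^\infty\mathcal E\,dQ\to0$ for each $r>0$. Therefore
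$$I_P/q\to i_P(H),\qquad I_L/q\to i_L(H),\qquad\limsup c^\top I_*c/q\le J_0(c,a,b).$$
Bounded functions are dense in $L^2((1+w)H)$, so by Lemma 4.1 the infimum of $J_0(c,a,b)$ is $c^\top i_L(H)c$. Since $I_*\ge I_L$, part (a) follows.

(b) The case $\theta=0$ is immediate from the definitions. If $\theta\ne0$, continuity and Lemma 4.1 give a $\delta_0>0$ such that $i_L(H_u)-i_P(H_u)\ge\delta_0\mathrm{Id}$ for $u\le1$. Since $dQ/dQ_0$ is nonincreasing, $Q[0,1]\ge q\,Q_0[0,1]$. Thus
$$I_*-I_P\ge\delta_0\,q\,Q_0[0,1]\,\mathrm{Id}.$$
On the other hand, $I_P\le Cq\,\mathrm{Id}$ by Lemma 3.1. This proves (b).

(c) We may assume $\theta\ne0$. Rescale $w$ so that $Hw=1$ and $l\le w\le h$, with $h/l=R$. Let $x=c^\top z$. Writing each weighted variance as a sum over pairs gives, for $z_1,\dots,z_m$ i.i.d. with law $H$,
$$c^\top i_Pc=\frac k2E\,\frac{w_1w_2(x_1-x_2)^2}{\sum_jw_j},\qquad c^\top i_Lc=\frac k{2H\pi}E\,\frac{w_1w_2(x_1-x_2)^2}{(w_1+k)(w_2+k)} .$$
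By Jensen's inequality, $E[1/\sum_jw_j\mid z_1,z_2]\ge1/(w_1+w_2+m-2)$. With $\sigma=l+h+m-2$, we have
$$\frac{(w_1+k)(w_2+k)}{w_1+w_2+m-2}=m+\frac{(w_1-1)(w_2-1)}{w_1+w_2+m-2}\ge\frac{(l+k)(h+k)}{\sigma},$$
because the middle expression is smallest at $\{w_1,w_2\}=\{l,h\}$. The concave function $w/(w+k)$ lies above its chord on $[l,h]$, so
$$H\pi\ge\frac{\sigma-(1-l)(h-1)}{(l+k)(h+k)}.$$
Combining these bounds,
$$\frac{c^\top i_Pc}{c^\top i_Lc}\ge1-\frac{(1-l)(h-1)}{\sigma}\ge\frac{1+lh}{l+h}\ge\frac{2\sqrt R}{1+R}.$$
In the binary example, $m=2$, the rescaled $w$ takes only the values $l$ and $h$, and $lh=1$. Every step is then an equality. $\square$

**Proof of Theorem 2.4.** Take a stratum size $\eta_0$ of positive probability, an integer $\kappa\ge1$, and a bounded probability density $r$ with respect to $H$. On $\{\eta=\eta_0\}$, the likelihood ratio of $(\kappa\Lambda,rH)$ to $(\Lambda,H)$ is
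$$\rho=\kappa\,e^{-(\kappa-1)U\sum_jw_j}\prod_{j=1}^mr(Z_j)\,\bigg\{\frac{H(re^{-\kappa Uw})}{L(U)}\bigg\}^{\eta_0-m}\le\kappa\|r\|_\infty^{\eta_0}.$$
The bound is uniform in $\theta$.

Move $\theta$ to $\theta+\varepsilon c$, and mix in finitely many such alternatives with probabilities $\varepsilon t_i$, where $t_i\ge0$. The resulting density is that of the path with $a=b=0$ in Lemma 3.2, multiplied by $1+\varepsilon$ times a boundedly convergent function. So the path is Hellinger differentiable, with score
$$\int g[c,0,0]\,dM+\sum_it_i\mathbf 1(\eta=\eta_i)(\rho_i-1).$$
These scores form a convex cone.

Let $\mathbb S$ be the space of square integrable functions $f(\eta,U,\mathbf Z)$ that are symmetric in $\mathbf Z$ and satisfy $E(f\mid\eta)=0$. Each score above is $c^\top s$ plus an element of $\mathbb S$, and $s\perp\mathbb S$. If the functions $\mathbf 1(\eta=\eta_0)(\rho-1)$ span a dense subspace of $\mathbb S$, then Theorem 2.1 applies with $\psi=I_P^{-1}s$, and (7) finishes the proof.

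Suppose that $f\in\mathbb S$ is orthogonal to all these functions. Fix $\eta_0$ and write $w_B=\sum_{j\in B}w_j$ for $B\subset\{1,\dots,\eta_0\}$, and $W=\sum_{j\le\eta_0}w_j$. Expressing $E(f\rho\mid\eta=\eta_0)=0$ in terms of all $\eta_0$ covariates gives
$$\int\prod_{j=1}^{\eta_0}r(z_j)\bigg\{\int_0^\infty e^{-\kappa uW}\sum_{|B|=m}f(\eta_0,u,z_B)\,w_B\,du\bigg\}\,dH^{\eta_0}=0 .$$
A symmetric integrable function that integrates to zero against every such product vanishes almost everywhere, by polarization in $r$. So the braces vanish for every integer $\kappa\ge1$. Uniqueness of Laplace transforms then gives $\sum_Bf(\eta_0,u,z_B)w_B=0$ almost everywhere.

For almost every $u$, integrate this identity against $\prod_jr(z_j)\,H_u(dz_j)$ and polarize again. We obtain $f(\eta_0,u,\mathbf z)\sum_{j\le m}w_j=0$ almost everywhere, so $f=0$. $\square$

## 5. An efficient estimator

We express the model through countably many polynomial equations in $\Gamma$, and show that their linearizations span $\mathbb A\ominus\mathbb K$. In this section we use the observed time scale, writing $H_t$ for $H_{\Lambda(t)}$ and $dV$ for $\mu(\Lambda(t))\,d\Lambda(t)$.

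### 5.1. Moment conditions

Let $\beta$ be the indicator of a bounded box in $\mathbb R^d$ with rational corners, and set
$$\beta^1=\beta(z_1),\qquad\beta^0=k^{-1}\sum_{j\ge2}\beta(z_j),\qquad\tilde\beta_\vartheta=\beta(z_1)e^{-\vartheta^\top z_1}.$$
For a measure $\gamma(dt,d\mathbf z)$, write $\gamma(dt;f)=\int_{\mathbf z}f\,\gamma(dt,d\mathbf z)$. Direct calculation gives
$$\Gamma(dt;\beta^0)=H_t\beta\,dV,\qquad\Gamma(dt;\beta^1-\beta^0)=-d(H_t\beta),\qquad\Gamma(dt;\tilde\beta_\theta)=H_t\beta\,d\Lambda.\tag{8}$$

A *window* is an interval $\mathcal W=(t_0,t_1]$ with positive rational endpoints. It is *admissible* if $\Lambda(t_0)>0$ and $y(t_1)>0$. For $t\in\mathcal W$, define
$$h_t(\beta)=\gamma(\mathcal W;\beta^0)+\int_{\mathcal W}\Big\{\int_t^r\gamma(dv;\beta^1-\beta^0)\Big\}\gamma(dr;1),$$
where the inner integral is oriented. By (8), $h_t(\beta)=V(\mathcal W)H_t\beta$ when $\gamma=\Gamma$. For each window $\mathcal W'\subset\mathcal W$ and all boxes, form the functionals
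$$\int_{\mathcal W'}\big\{\gamma(\mathcal W;1)\,\gamma(dt;\beta^0)-h_t(\beta)\,\gamma(dt;1)\big\},\tag{9}$$
$$\int_{\mathcal W'}\big\{h_t(\beta_2)\,\gamma(dt;\tilde\beta_{1,\vartheta})-h_t(\beta_1)\,\gamma(dt;\tilde\beta_{2,\vartheta})\big\}.\tag{10}$$
Enumerate all of them as $\Phi_j(\gamma,\vartheta)$, $j\ge1$, and call $\Phi_j$ admissible if its window $\mathcal W$ is. By (8), admissible functionals vanish at $(\Gamma,\theta)$.

Each $\Phi_j$ is a sum of multiple integrals $\int\omega\,d\gamma^r$, with bounded kernels $\omega$ and $r\le3$. The *derivative* of such an integral is the function $F(t,\mathbf z)$ obtained by placing $(t,\mathbf z)$ in each argument of $\omega$ in turn, integrating out the other arguments, and summing.

For admissible $\Phi_j$, let $F_j$ be its derivative at $(\Gamma,\theta)$, and put $f_j=F_j/y$. Then $f_j$ is bounded, belongs to $\mathbb A$, and satisfies
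$$\frac{d}{d\varepsilon}\Phi_j((1+\varepsilon g)\Gamma,\theta)\Big|_{\varepsilon=0}=\langle f_j,g\rangle .$$

**Lemma 5.1.** *The admissible $f_j$ span a dense subspace of $\mathbb A\ominus\mathbb K$, and $\partial_\vartheta\Phi_j(\Gamma,\theta)=-\langle f_j,\ell\rangle$.*

**Proof.** Differentiate $\Phi_j(\Gamma_\varepsilon,\theta_\varepsilon)=0$ along a path from Lemma 3.2. On an admissible window, the density of $\Gamma_\varepsilon$ with respect to $d\Lambda\,dH^m$ and its derivative are bounded by $C\sum_i(1+|z_i|)$, so we may differentiate under the integral. This gives
$$\langle f_j,g[c,a,b]\rangle+c^\top\partial_\vartheta\Phi_j=0.$$
Hence $f_j\perp\mathbb K$, and the derivative formula holds.

It remains to show that any $g\in\mathbb A$ orthogonal to all admissible $f_j$ belongs to $\mathbb K$. Fix an admissible window with $V(\mathcal W)>0$. Let $\dot H_t(\beta)$ be the derivative at zero of $h_t(\beta)/\gamma(\mathcal W;1)$ along $\gamma=(1+\varepsilon g)\Gamma$. By the definition of $h_t$,
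$$d\dot H_t(\beta)=-\Gamma(dt;(\beta^1-\beta^0)g)=-\{H_t(w\beta g_1)-H_t\beta\,H_t(wg_1)-\mu H_t(\beta g_0)\}\,d\Lambda .$$

The derivative of (9) is $V(\mathcal W)\int_{\mathcal W'}\{H_t(\beta g_0)-\dot H_t(\beta)\}\,dV$. Since it vanishes for every $\mathcal W'$, we have $\dot H_t(\beta)=H_t(\beta g_0)$ for $d\Lambda$-almost all $t\in\mathcal W$. The vanishing of the derivative of (10) then gives
$$H_t\beta_2\;H_t\{\beta_1(g_1-g_0)\}=H_t\beta_1\;H_t\{\beta_2(g_1-g_0)\}.$$
Boxes determine measures, and each compact subset of $(0,u^*)$ lies in the image under $\Lambda$ of an admissible window. Therefore $g_1-g_0=a(u)$ almost everywhere, for a function $a$ that is locally integrable on $(0,u^*)$.

Put $\rho_u=g_0(u,\cdot)e^{-uw}/L(u)$. The equation for $\dot H$ now says that, for almost all $u_1,u_2\in(0,u^*)$,
$$\rho_{u_2}-\rho_{u_1}=-\int_{u_1}^{u_2}\Big[(w-\mu)\rho_u+\{aw-H_u(wg_1)\}\frac{e^{-uw}}{L(u)}\Big]du$$
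in $L^1(H)$. By Fubini's theorem, for almost every $z$ the function $u\mapsto\rho_u(z)$ has a locally absolutely continuous version satisfying this linear equation. Since $e^{-uw}/L(u)$ solves the homogeneous equation, we get
$$\partial_ug_0=-aw+H_u(wg_1).$$
Thus $g$ has the form required in Lemma 3.3, and $g\in\mathbb K$. $\square$

### 5.2. Construction and efficiency

Let $p=\lfloor\log\log n\rfloor$, and set aside the first $\lfloor\sqrt n\rfloor$ strata as a pilot sample. Let $\mathcal J$ consist of the indices $j\le p$ that meet two requirements:

1. The boxes in $\Phi_j$ lie in $[-p,p]^d$.
2. For its window $\mathcal W=(t_0,t_1]$, each of the events $\{\eta\le p,\Delta=1,T\le t_0\}$ and $\{Y(t_1)>0\}$ occurs in at least a fraction $1/p$ of the pilot strata.

Sums over $i$ now run over the remaining $n_1$ strata. Let $\hat y=n_1^{-1}\sum_iY_i$, and let $\hat\Gamma=n_1^{-1}\sum_iN_i/\hat y$ be the Nelson–Aalen estimator of $\Gamma$. Write $\hat F_j$ for the derivative of $\Phi_j$ at $(\hat\Gamma,\tilde\theta_n)$, and put
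$$\hat\Phi(\vartheta)=(\Phi_j(\hat\Gamma,\vartheta))_{j\in\mathcal J},\qquad\hat D=\partial_\vartheta\hat\Phi(\tilde\theta_n),$$
$$\hat\Sigma_{jl}=\int\hat F_j\hat F_l\,\hat y^{-1}\,d\hat\Gamma,\qquad\hat\Omega=(\hat\Sigma+p^{-1}\mathrm{Id})^{-1}.$$
The estimator is
$$\hat\theta_n=\tilde\theta_n-(\hat D^\top\hat\Omega\hat D)^{-1}\hat D^\top\hat\Omega\,\hat\Phi(\tilde\theta_n),\tag{11}$$
with the value zero if any term is undefined.

Below, $K$ denotes a power of $\log n$ whose exponent depends only on the true law and may change from line to line. Thus $e^{Cp}\le K$. The following lemma is proved in Section A.2.

**Lemma 5.2.** *Suppose that, for a window $\mathcal W$, both events in requirement 2 have probability at least $1/(2p)$. Let $\Psi(\gamma)=\int\omega\,d\gamma^r$, where $r\le5$, $|\omega|\le K$, and each time argument is restricted to $\mathcal W$ or to another such window. Let $F$ be the derivative of $\Psi$ at $\Gamma$. Then $\sup_{\mathcal W}|\hat y-y|=O_P(K/\sqrt n)$, both $\Gamma(\mathcal W;1)$ and $\hat\Gamma(\mathcal W;1)$ are $O_P(K)$, and*
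$$\Psi(\hat\Gamma)=\Psi(\Gamma)+n_1^{-1}\sum_i\int\frac Fy\,dM_i+O_P(K/n).$$
*These bounds hold simultaneously for any list of $K$ such functionals.*

**Proof of Theorem 2.2(b).** By Chebyshev's inequality, with probability tending to one every retained window satisfies the hypothesis of Lemma 5.2, and in particular is admissible. Also, each fixed admissible $\Phi_j$ is retained with probability tending to one. Condition on the pilot sample, and put
$$f=(f_j)_{j\in\mathcal J},\qquad\Sigma=\langle f,f^\top\rangle,\qquad D=-\langle f,\ell^\top\rangle,\qquad\Omega=(\Sigma+p^{-1}\mathrm{Id})^{-1}.$$

For $\vartheta$ near $\theta$, the retained kernels and their first two derivatives in $\vartheta$ are bounded by $K$. In $\hat D$ and $\hat\Sigma$, replacing $\tilde\theta_n$ by $\theta$ and $1/\hat y$ by $1/y$ therefore costs $O_P(K/\sqrt n)$, by (7) and Lemma 5.2. What remains are multiple integrals of order at most five. Lemmas 5.1 and 5.2, together with the bound $p$ on the norms of $\Omega$ and $\hat\Omega$, show that $\hat D-D$, $\hat\Sigma-\Sigma$ and $\hat\Omega-\Omega$ are all $O_P(K/\sqrt n)$. Taylor's theorem and Lemma 5.2 also give
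$$\hat\Phi(\tilde\theta_n)=n_1^{-1}\sum_i\int f\,dM_i+\hat D(\tilde\theta_n-\theta)+O_P(K/n).\tag{12}$$

Let $\ell_n=-D^\top\Omega f$. For each $c$, the vector $\lambda=-\Omega Dc$ minimizes
$$\|c^\top\ell-\lambda^\top f\|^2+|\lambda|^2/p .$$
Any fixed finite linear combination of admissible $f_j$ is available in this minimization with probability tending to one, and its penalty tends to zero. Lemma 5.1 therefore gives $\|\ell_n-\ell\|\to0$ in probability. Consequently $D^\top\Omega D=\langle\ell_n,\ell^\top\rangle\to I_*$.

Substituting (12) into (11), the terms in $\tilde\theta_n-\theta$ cancel, and
$$\hat\theta_n-\theta=\{I_*+o_P(1)\}^{-1}\,n_1^{-1}\sum_i\int\ell_n\,dM_i+O_P(K/n).$$
Given the pilot sample, $\ell_n$ is not random. By the martingale isometry, replacing it with $\ell$ costs $o_P(n^{-1/2})$. Restoring the pilot strata to the average costs $o_P(n^{-1/2})$ as well. Thus $\hat\theta_n$ has influence function $I_*^{-1}\int\ell\,dM$. $\square$

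The proof also shows that $\hat D^\top\hat\Omega\hat D$ estimates $I_*$ consistently.

## Appendix

### A.1. Proof of Lemma 3.3

Write $g[a,b]$ for $g[0,a,b]$. We first identify $g$ as $g[a,b]$, and then approximate $a$ and $b$ by bounded functions.

*Step 1: integrability of $a$.* Since $a=g_1-g_0$,
$$a^2H_u(w\wedge\mu)\le2H_u(wg_1^2)+2\mu H_ug_0^2 .$$
The factor $H_u(w\wedge\mu)$ is bounded below on bounded intervals. Hence $\int_0^{u_0}ya^2<\infty$ for every finite $u_0$. In particular, $a$ is integrable near zero. Absorbing a multiple of $w$ into $b$, we may assume $A(0)=0$.

For almost every $u\in(0,u^*)$, both $g_0$ and $w$ lie in $L^2(H_u)$. So $b\in L^2(H_u)$ for every $u>0$. The condition $H_ug_0=0$ then shows that $g=g[a,b]$.

*Step 2: functions $a$ of bounded support.* Suppose $\alpha$ vanishes outside $[0,u_0]$ and $\int y\alpha^2<\infty$. By the Cauchy–Schwarz inequality and (5),
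$$y(u)\Big(\int_0^u\alpha\Big)^2\le u\,\frac{L(u)^m}{L(u_0)^m}\int y\alpha^2 .$$
Since $\int_0^\infty uL(u)H_u(w^3)\,du=Hw$, it follows that
$$\|g[\alpha,0]\|^2\le C\int y\Big\{\mu\alpha^2+\Big(\int_0^u\alpha\Big)^2H_u(w^3)\Big\}du\le C_{u_0}\int y\alpha^2 .$$
Truncating $\alpha$ shows that $g[\alpha,0]\in\mathbb K$.

*Step 3: the function $b$.* Fix $u_0\in(0,u^*)$. On $(0,u_0]$ we have $g[0,b]=g-g[a\mathbf 1_{[0,u_0]},0]$. Steps 1 and 2 therefore give
$$\int_0^{u_0}yH_u[(w+\mu)(b-H_ub)^2]\,du<\infty .$$
Choose a set of positive $H$-measure on which $b$ and $w$ are bounded. Its $H_u$-measure is bounded below for $u\le u_0$, so $(H_ub)^2\le C\{1+\operatorname{Var}_{H_u}(b)\}$ there. As $\int y\mu\le1$, the integral
$$\nu(b)^2=\int_0^\infty yH_u[(w+\mu)b^2]\,du$$
is finite over $(0,u_0]$. Over $(u_0,\infty)$ we have $y\le CL^m$ by (5), and that part of the integral is at most $C\,H(b^2e^{-u_0w})<\infty$.

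Now $\|g[0,b]\|\le C\nu(b)$ for any function $b$. Truncating $b$ shows that $g[0,b]\in\mathbb K$. We may therefore assume that $g=g[a,0]$.

*Step 4: the tail of $a$.* Put $B=A\mu$, and use $v=V(u)$ as the time variable. The conditional mean of $g$ given $u$ is
$$\bar g=\frac{a\mu-A\operatorname{Var}_{H_u}(w)}{\mu}=\frac{dB}{dv},$$
and $\int y\bar g^2\,dv\le\|g\|^2$. By (5), $ye^{mv}$ is nonincreasing. Since $B(0)=0$,
$$(y^{1/2}|B|)(v)\le\int_0^ve^{-m(v-r)/2}\,(y^{1/2}|\bar g|)(r)\,dr .$$
Young's convolution inequality gives $\int yB^2\,dv<\infty$.

Let $\chi_j(v)=\min\{1,(j+1-v)_+\}$, and let $a_j$ be the derivative of $A(u)\chi_j(V(u))$. Each $a_j$ has bounded support. Also $\int ya_j^2<\infty$, by Step 1 and the inequality $yA^2\le u\int_0^uya^2$. So $g[a_j,0]\in\mathbb K$ by Step 2. Finally,
$$g[a_j,0]=\chi_j(v)\,g+B\chi_j'(v),$$
which converges to $g$ in norm because $\int_j^{j+1}yB^2\,dv\to0$. $\square$

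### A.2. Proof of Lemma 5.2

Put $v_0=V(\Lambda(t_0))$. The first event in requirement 2 has probability at most $pv_0$, so $v_0\ge1/(2p^2)$. Given the design, $Y(t_0)$ is either zero or a fixed integer $l$, and the latter has probability at most $e^{-lv_0}$. Hence, for each fixed $j$,
$$EY(t_0)^j\le\sup_l\,l^je^{-lv_0}\le(2jp^2)^j .$$
The second event gives $y\ge1/(2p)$ on $\mathcal W$, and so $\Gamma(\mathcal W;1)\le2p$.

The variables $Y(t)$, $t\in\mathcal W$, are pointwise ordered. They therefore form a VC-subgraph class, with envelope $Y(t_0)$. The maximal inequality [16, Theorem 2.14.1] gives
$$E\sup_{\mathcal W}|\hat y-y|^2\le C\,EY(t_0)^2/n_1\le K/n .$$
Outside an event of probability $K/n$, we thus have $\hat y\ge y/2$ on $\mathcal W$, and then $\hat\Gamma(\mathcal W;1)\le4p$.

Next use the identity
$$\frac1{\hat y}=\frac{2y-\hat y}{y^2}+\frac{(\hat y-y)^2}{y^2\hat y}.$$
It shows that, on the windows concerned, $\hat\Gamma$ differs in total variation by $O_P(K/n)$ from
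$$\check\Gamma=n_1^{-2}\sum_{i,l}\frac{2y-Y_l}{y^2}\,N_i .$$
So $\Psi(\hat\Gamma)=\Psi(\check\Gamma)+O_P(K/n)$.

The quantity $\Psi(\check\Gamma)$ is a V-statistic of degree $2r$. By the moment bound on $Y(t_0)$, its kernel has second moment at most $K$, even when indices coincide. For distinct indices its mean is $\Psi(\Gamma)$, because $EN=y\Gamma$ and $EY=y$. Its first order projection, evaluated at one stratum, is
$$\Big\{\int\frac Fy\,dN-\int F\,d\Gamma\Big\}+\Big\{\int F\,d\Gamma-\int\frac Fy\,Y\,d\Gamma\Big\}=\int\frac Fy\,dM .$$
The terms with repeated indices and the higher order terms of the Hoeffding decomposition are $O(K/n)$ in $L^2$. This proves the expansion.

All the estimates come from moment bounds with constants at most $K$. Markov's inequality and a union bound therefore make them simultaneous over any list of $K$ functionals, after enlarging $K$. $\square$

## References

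[1] Begun, J.M., Hall, W.J., Huang, W.-M. and Wellner, J.A. (1983). Information and asymptotic efficiency in parametric-nonparametric models. *Ann. Statist.* **11** 432–452.

[2] Breslow, N.E. (1981). Odds ratio estimators when the data are sparse. *Biometrika* **68** 73–84.

[3] Breslow, N.E., Robins, J.M. and Wellner, J.A. (2000). On the semi-parametric efficiency of logistic regression under case-control sampling. *Bernoulli* **6** 447–455.

[4] Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. *J. Econometrics* **34** 305–334.

[5] Chen, K. (2001). Generalized case-cohort sampling. *J. Roy. Statist. Soc. Ser. B* **63** 791–809.

[6] Chen, K. (2004). Statistical estimation in the proportional hazards model with risk set sampling. *Ann. Statist.* **32** 1513–1532.

[7] Cox, D.R. (1972). Regression models and life-tables. *J. Roy. Statist. Soc. Ser. B* **34** 187–220.

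[8] Goldstein, L. and Langholz, B. (1992). Asymptotic theory for nested case-control sampling in the Cox regression model. *Ann. Statist.* **20** 1903–1928.

[9] Goldstein, L. and Zhang, H. (2009). Efficiency of the maximum partial likelihood estimator for nested case control sampling. *Bernoulli* **15** 569–597.

[10] Le Cam, L. and Yang, G.L. (1988). On the preservation of local asymptotic normality under information loss. *Ann. Statist.* **16** 483–520.

[11] Lindsay, B.G. (1983). Efficiency of the conditional score in a mixture setting. *Ann. Statist.* **11** 486–497.

[12] Nan, B., Emond, M.J. and Wellner, J.A. (2004). Information bounds for Cox regression models with missing data. *Ann. Statist.* **32** 723–753.

[13] Robins, J.M., Rotnitzky, A. and Zhao, L.P. (1994). Estimation of regression coefficients when some regressors are not always observed. *J. Amer. Statist. Assoc.* **89** 846–866.

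[14] Thomas, D.C. (1977). Addendum to "Methods of cohort analysis: Appraisal by application to asbestos mining." *J. Roy. Statist. Soc. Ser. A* **140** 483–485.

[15] van der Vaart, A.W. (1998). *Asymptotic Statistics*. Cambridge: Cambridge Univ. Press.

[16] van der Vaart, A.W. and Wellner, J.A. (1996). *Weak Convergence and Empirical Processes*. New York: Springer.

[17] Zeng, D. and Lin, D.Y. (2014). Efficient estimation of semiparametric transformation models for two-phase cohort studies. *J. Amer. Statist. Assoc.* **109** 371–383.
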